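\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mainthm}{Theorem}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{Def}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ob}{ob}
\newcommand{\cL}{\mathcal L}
\newcommand{\GG}{\mathbb G}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\numberwithin{equation}{section}

\subjclass[2020]{57M12, 57K10, 37D20, 20E18, 11R32, 12F12}
\keywords{Chebotarev link, pseudo-Anosov flow, absolute Galois group, Neukirch--Uchida theorem, embedding problem, arithmetic topology}
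\title{All planetary links have the same absolute Galois group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The closed orbits of a transitive pseudo-Anosov flow form an infinite link that plays the role of the primes in arithmetic topology. We determine its absolute Galois group. It is a single profinite group $\GG$, which depends neither on the flow nor on the closed oriented 3-manifold. Planetary links and the modular knots give the same group. Every open subgroup of $\GG$ is isomorphic to $\GG$, and the automorphisms of $\GG$ permute the knots highly transitively. Thus, for these links, the Neukirch--Uchida theorem of Gropper, Ueki and Wang fails completely without its characteristic-preserving hypothesis. This answers one of their questions. We also show that finite embedding problems with local conditions are governed by one homological obstruction, and so solve the inverse Galois and Grunwald problems for these links. The main tool is an approximation theorem: for any $N$, every finite link becomes a union of closed orbits after isotopies and $N$-fold annulus twists.
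\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper determines the absolute Galois groups of the infinite links that serve in arithmetic topology as the standard models for the set of primes. There turns out to be only one such group.

\subsection{Absolute Galois groups of fields and of links}

Absolute Galois groups of fields show two opposite kinds of behaviour. By the Neukirch--Uchida theorem \cite[Chapter XII]{NSW}, a number field can be recovered from its absolute Galois group. By theorems of Douady, Harbater and Pop \cite{Douady,Harbater,Pop}, the function fields of all curves over a fixed algebraically closed field have the same absolute Galois group, a free profinite group.

Mazur \cite{Mazur} proposed to model the primes by an infinite link $\cL$, in a closed 3-manifold $M$, whose components obey the Chebotarev density law. McMullen \cite{McMullen} obtained such links from the closed orbits of pseudo-Anosov flows, and Ueki \cite{Ueki} from the modular knots. The \emph{absolute Galois group} of the link is
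\[
\Gal(M,\cL)=\varprojlim_{L}\widehat\pi_1(M\setminus L),
\]
the limit being over the finite sublinks $L\subset\cL$. Gropper, Ueki and Wang proved the following conditional rigidity theorem.

\begin{theorem*}[{\cite[Theorem 1]{GUW}}]
Let $\cL\subset S^3$ be a stably Chebotarev link, and let $M_1,M_2$ be finite covers of $S^3$ branched over finite sublinks of $\cL$. An isomorphism between their absolute Galois groups induces a bijection between the knots lying over $\cL$. If it preserves characteristic, that is, if this bijection commutes with the projections to $\cL$, then it comes from an isomorphism of covers.
\end{theorem*}

Every Chebotarev link is stably Chebotarev \cite{GUW2}. For number fields the hypothesis on the characteristic holds automatically. Question 9.1(2) of \cite{GUW} asks whether it can fail for links, and whether an isomorphism that violates it still relates the two manifolds. It is suggested there that enough hyperbolicity might restore full rigidity. We show that the links of McMullen and Ueki behave instead like curves over an algebraically closed field.

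\subsection{Main results}

Throughout, $M$ is a closed connected oriented 3-manifold. We work with \emph{dynamical links} (Definition \ref{def:dyn}). This class contains:
\begin{itemize}
\item the planetary link of any fibered hyperbolic link, that is, the link together with the closed orbits of the suspension flow of its pseudo-Anosov monodromy;
\item the link of closed orbits of any transitive Anosov or pseudo-Anosov flow on $M$;
\item the union of the trefoil and the modular knots in $S^3$.
\end{itemize}
For a knot $K$ of $\cL$ with tubular neighbourhood $V_K$, let $P_K=\pi_1(\partial V_K)\cong\Z^2$, oriented by the intersection form. Let $\iota_K\colon P_K\to\Gal(M,\cL)$ be the peripheral homomorphism, defined up to conjugation. The closure of its image is the decomposition group of $K$, and the meridian generates the inertia group.

\begin{mainthm}\label{thm:main}
There is a profinite group $\GG$ such that $\Gal(M,\cL)\cong\GG$ for every $M$ and every dynamical link $\cL\subset M$.

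More precisely, let $\cL_1\subset M_1$ and $\cL_2\subset M_2$ be dynamical links. Choose any bijection $K\mapsto K'$ between the components of finite sublinks of $\cL_1$ and $\cL_2$, and any orientation-preserving isomorphisms $a_K\colon P_K\to P_{K'}$. These choices extend to a bijection between all the components, and to isomorphisms $a_K$ for all $K$, for which there is an isomorphism
\[
\sigma\colon\Gal(M_1,\cL_1)\to\Gal(M_2,\cL_2)
\]
with $\sigma\circ\iota_K$ conjugate to $\iota_{K'}\circ a_K$ for every $K$.
\end{mainthm}

Proposition \ref{prop:char} characterizes $\GG$ by a lifting property, in the way that Iwasawa \cite{Iwasawa} characterized the free profinite group of countable rank.

\begin{corollary}\label{cor:main}
Every open subgroup of $\GG$ is isomorphic to $\GG$, and every countably based profinite group is a quotient of $\GG$. For any dynamical link and any $k$, any $k$ distinct knots can be sent to any other $k$ distinct knots by an automorphism of the absolute Galois group.
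\end{corollary}

This answers both parts of \cite[Question 9.1(2)]{GUW}. Take, for instance, the planetary link of the figure-eight knot. Every finite sublink containing that knot is hyperbolic, and every closed orientable 3-manifold is a cover of $S^3$ branched over it \cite{HLM}. Yet all these covers have isomorphic absolute Galois groups. Our results do not cover arbitrary Chebotarev links, but they show that a link with the rigidity sought in \cite[Question 9.1(1)]{GUW} cannot be dynamical.

The proof rests on a theorem about the knotting of closed orbits.

\begin{Def}\label{def:coil}
Let $J$ be a finite link in a 3-manifold $X$, and let $A\times[-2,2]\subset X$ be a thickened annulus that meets $J$ exactly in a spanning arc of $A\times\{0\}$. An \emph{$N$-fold annulus twist} replaces this arc by its image under the $n$-th power of the Dehn twist of $A$, for some multiple $n$ of $N$. Two links are \emph{congruent modulo $N$ in $X$} if they are related by finitely many isotopies and $N$-fold annulus twists.

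An infinite link $\cL\subset M$ is \emph{saturated} if, for every finite sublink $L$ and every $N\geq1$, every finite link in $M\setminus L$ is congruent modulo $N$ in $M\setminus L$ to a sublink of $\cL\setminus L$.
\end{Def}

\begin{mainthm}\label{thm:approx}
Every dynamical link is saturated.
\end{mainthm}

Congruence cannot be replaced by isotopy here, since all modular knots are fibered \cite{BW,Ghys}.

Theorem \ref{thm:approx} also solves the embedding problem. Let $\rho\colon\Gal(M,\cL)\to Q$ and $\pi\colon E\to Q$ be surjections, with $E$ finite, and let $L$ be a finite sublink outside which $\rho$ is unramified. For each $K\subset L$, let $\psi_K\colon P_K\to E$ be a homomorphism with $\pi\psi_K=\rho\iota_K$. A \emph{solution} is a homomorphism $\psi\colon\Gal(M,\cL)\to E$ with $\pi\psi=\rho$ such that $\psi\iota_K$ is conjugate to $\psi_K$ under $\ker\pi$ for each $K\subset L$. The data define a class $\ob$ in the finite group $H_3(BQ,BE)$, taken modulo the classes of solid tori (Section \ref{sec:embed}).

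\begin{mainthm}\label{thm:embed}
For a dynamical link, the following are equivalent:
\begin{enumerate}
\item there is a solution;
\item there is a surjective solution;
\item $\ob=0$.
\end{enumerate}
\end{mainthm}

\begin{corollary}\label{cor:embed}
Let $\cL\subset M$ be a dynamical link and $E$ a finite group.
\begin{enumerate}
\item Any homomorphisms $P_K\to E$, prescribed at finitely many knots, are induced up to conjugation by a surjection $\Gal(M,\cL)\to E$.
\item Every finite split embedding problem for $\Gal(M,\cL)$ has a surjective solution.
\item If $M=S^3$ and $r\geq1$, then $E$ is a quotient of the group of an $r$-component sublink of $\cL$ if and only if $E$ is normally generated by $r$ elements.
\end{enumerate}
\end{corollary}

\subsection{Relation to other works}

\subsubsection{Galois theory}
For stably Chebotarev links, \cite{GUW} proves Corollary \ref{cor:embed}(1) for $E=\mathbb F_p$ and solves embedding problems with kernel $\mathbb F_p[Q]$. Theorem \ref{thm:embed} allows any kernel. It is the counterpart of the conjecture that the Brauer--Manin obstruction controls the Grunwald and embedding problems over number fields \cite{PS,Wittenberg}. Corollary \ref{cor:embed}(3) is the counterpart of the Boston--Markin conjecture \cite{BM}. The closest arithmetic precedent for Theorem \ref{thm:main} is due to Koymans and Pagano \cite{KP}. They used a back-and-forth argument to show that distinct number fields can have isomorphic maximal two-step nilpotent Galois groups. We use the same method for the full group.

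\subsubsection{Closed orbits}
Ghrist \cite{Ghrist} found templates in $S^3$ that carry all links, and Ghrist and Kin \cite{GK} showed that certain fibered knots, among them the figure-eight knot, force all link types to occur as closed orbits. These results concern particular flows, and they do not control the position of a link relative to given orbits. Theorem \ref{thm:approx} gives that control for every dynamical link, at the cost of working modulo $N$. Steering an orbit by letting it circle other closed orbits is an idea we take from Ghrist's work. Our staircases are modelled on grid diagrams \cite{Cromwell}.

Flows that are orbit equivalent off finitely many closed orbits clearly have the same Galois group. The Christy--Fried--Ghys conjecture predicts such an equivalence between any two transitive Anosov flows with orientable foliations; see \cite{Tsang,BST} for recent progress. We use no case of it, and Theorem \ref{thm:main} needs no hypothesis on singular orbits or on orientability of the foliations.

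\subsubsection{Surgery and finite quotients}
The surgery description of annulus twists is due to Osoinach \cite{Osoinach}. Congruence of 3-manifolds under surgery was studied by Lackenby \cite{Lackenby} and Gilmer \cite{Gilmer}, and quotients of exponent $N$ were used as invariants of moves on links by D\k{a}bkowski and Przytycki \cite{DP}. Lemma \ref{lem:bordism} is a relative form of an argument of Cochran, Gerges and Orr \cite{CGO}. Finite quotients equipped with a fundamental class are also central to the work of Sawin and Wood \cite{SW}. Finally, Theorem \ref{thm:main} contrasts with Xu's theorem \cite{Xu} that lattices in $\mathrm{PSL}_2(\mathbb C)$ are distinguished from each other by their profinite completions; see Section \ref{sec:future}.

\subsection{Summary of analogies}

The table matches our results with their arithmetic models.

\begin{center}\small
\begin{tabular}{@{}lll@{}}
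\toprule
\textbf{Arithmetic} & \textbf{Dynamical links} & \textbf{Reference}\\
\midrule
Douady--Harbater--Pop theorem & Uniqueness of $\GG$ & Thm.~\ref{thm:main}\\
Iwasawa's freeness criterion & Lifting of fundamental classes & Prop.~\ref{prop:char}\\
Brauer--Manin obstruction & The class $\ob$ & Thm.~\ref{thm:embed}\\
Grunwald problem & Prescribed peripheral maps & Cor.~\ref{cor:embed}(1)\\
Minimal ramification & Fewest branch knots & Cor.~\ref{cor:embed}(3)\\
\bottomrule
\end{tabular}
\end{center}

\subsection{Outline of the paper}

Section \ref{sec:background} defines dynamical links and describes the strategy. Section \ref{sec:surgery} studies finite covers under surgery. Theorems \ref{thm:approx}, \ref{thm:embed} and \ref{thm:main} are proved in Sections \ref{sec:approx}, \ref{sec:embed} and \ref{sec:proof}, respectively. Section \ref{sec:future} lists some questions.

\section{Preliminaries and background}\label{sec:background}

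\subsection{Links and Galois groups}

Knots are tame and 3-manifolds are oriented. An infinite link is a countably infinite family of disjoint knots. All other links are finite and may be empty. A \emph{link complement} is the complement of a finite link in a closed connected 3-manifold.

Homomorphisms from profinite groups are continuous. A homomorphism from $\Gal(M,\cL)$ to a finite group factors through $\widehat\pi_1(M\setminus L)$ for some finite $L$, and is then \emph{unramified outside $L$}. In particular $\Gal(M,\cL)$ is countably based. Its open subgroups are the groups $\Gal(M',\cL')$, where $M'\to M$ is a connected finite cover branched over a finite sublink and $\cL'$ is the preimage of $\cL$. We fix base points near each knot $K$, compatibly in all finite covers. This fixes $\iota_K$.

\subsection{Dynamical links}

\begin{Def}\label{def:dyn}
An infinite link $\cL\subset M$ is \emph{dynamical} if there are a finite sublink $L_0$, a smooth structure on $X=M\setminus L_0$, and a smooth nonsingular flow $(\phi^t)_{t\in\R}$ on $X$ whose closed orbits are exactly the components of $\cL\setminus L_0$, with the following properties.
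\begin{itemize}
\item[(H1)] There are a smooth invariant splitting $TX=E^u\oplus E^s\oplus\R\dot\phi$ into line fields, a Riemannian metric (not necessarily complete) and $\lambda>1$, such that $D\phi^t$ multiplies lengths by $\lambda^t$ in $E^u$ and by $\lambda^{-t}$ in $E^s$.
\item[(H2)] For every closed orbit $\beta$, the leaves $W^s(\beta)$ and $W^u(\beta)$ through $\beta$ of the foliations tangent to $E^s\oplus\R\dot\phi$ and $E^u\oplus\R\dot\phi$ are dense in $X$.
\end{itemize}
\end{Def}

\begin{example}\label{ex:pA}
Suppose that $X$ is the mapping torus of a pseudo-Anosov map of a punctured surface, with dilatation $\lambda$ and with all singularities at punctures. The suspension flow satisfies (H1) for the metric $\lambda^{2t}dx^2+\lambda^{-2t}dy^2+dt^2$. It satisfies (H2) because the invariant foliations are minimal \cite{FLP}. Hence planetary links are dynamical. By Fried \cite{Fried} and Brunella \cite{Brunella}, a transitive Anosov or pseudo-Anosov flow on $M$ is orbit equivalent, off finitely many closed orbits, to such a suspension flow. So its link of closed orbits is dynamical.

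These links remain dynamical in every connected finite cover branched over a finite sublink. Indeed, we may enlarge $L_0$ to contain the branch locus, and a connected finite cover of a pseudo-Anosov suspension is again one.
\end{example}

\begin{example}
Let $\Gamma\subset\mathrm{PSL}_2(\R)$ be a lattice. The geodesic flow on $X=\Gamma\backslash\mathrm{PSL}_2(\R)$ satisfies (H1) for a left-invariant metric. It satisfies (H2) because $\Gamma$ acts minimally on the circle at infinity. For $\Gamma=\mathrm{PSL}_2(\Z)$, the manifold $X$ is the trefoil complement and the closed orbits are the modular knots.
\end{example}

\subsection{Local models}\label{sec:models}

Assume (H1). A surface transverse to the flow meets the stable leaves in curves that we call \emph{vertical}, and the unstable leaves in curves that we call \emph{horizontal}. A \emph{box} is such a surface with coordinates $(x,y)\in[-1,1]^2$ in which the vertical curves are the \emph{plaques} $x=\mathrm{const}$ and the horizontal curves are the plaques $y=\mathrm{const}$. Holonomy maps of the flow between boxes have the form $(x,y)\mapsto(f(x),g(y))$.

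Let $\beta$ be a closed orbit of period $T$. The two factors of its return map have derivatives $\kappa=\pm\lambda^T$ and $\kappa^{-1}$. We call $\beta$ \emph{positive} or \emph{negative} according to the sign of $\kappa$. Each factor is smoothly conjugate to its linear part \cite{Sternberg}. So $\beta$ has arbitrarily thin neighbourhoods, called \emph{tubes},
\[
W=[-1,1]^2\times[0,1]\big/\,(x,y,1)\sim(\pm x,\pm y,0),
\]
in which the orbits are, up to parametrization, the curves $t\mapsto(|\kappa|^tx,|\kappa|^{-t}y,t)$.

Let $c$ be a unit speed curve tangent to $E^s$ with $c(0)\in\beta$. The relation $\phi^Tc(y)=c(y/\kappa)$ extends $c$ to all of $\R$. The map $(y,t)\mapsto\phi^tc(y)$ then gives an identification
\begin{equation}\label{eq:leaf}
W^s(\beta)=\R^2\big/\,(y,t)\sim(\kappa y,t+T).
\end{equation}
Here the orbits are the lines $y=\mathrm{const}$, and $\partial_y$ spans $E^s$ and has length $\lambda^{-t}$. Compact subsets of the leaf converge uniformly to $\beta$ under the flow, and $\beta$ is its only closed orbit. The same holds for $W^u(\beta)$ with time reversed. In particular, (H1) and (H2) persist when $L_0$ is enlarged.

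\subsection{Strategy of proof}

Any two closed 3-manifolds become homeomorphic after links are removed from them. So a branched cover of $M_1$ can be carried to a branched cover of $M_2$, but its branch locus will not lie in $\cL_2$. Annulus twists whose order is divisible by the order of the Galois group do not disturb the cover (Lemma \ref{lem:twist}). Saturation therefore moves the branch locus into $\cL_2$. The two covers again agree after links are removed, so we can repeat the step with the roles exchanged. The isomorphism $\sigma$ is the limit of this process.

To prove saturation, we draw a given link as a polygon with alternately stable and unstable edges, and place every second corner on a closed orbit. The remaining corners form a heteroclinic cycle. This cycle is shadowed by closed orbits, which wind any large prescribed number of times around each of the chosen orbits. The main work is to arrange that the edges sweep out disjoint annuli under the flow. The shadowing orbits then differ from the polygon by twists along these annuli.

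\section{Finite covers under surgery}\label{sec:surgery}

Let $Q$ be a finite group. A \emph{$Q$-manifold} $(X,\xi)$ is a link complement $X$ with a connected principal $Q$-bundle $\xi$. Up to isomorphism, $\xi$ is the same as a surjection $\rho\colon\pi_1X\to Q$ up to conjugation, and we also write $(X,\rho)$. Let $\pi\colon E\to Q$ be a surjection of finite groups. A \emph{lift} of $\xi$ over $Y\subset X$ is a principal $E$-bundle over $Y$ with a $\pi$-equivariant map to $\xi|_Y$. If $Y$ is connected, isomorphism classes of lifts correspond to homomorphisms $\pi_1Y\to E$ lifting $\rho$, up to conjugation by $\ker\pi$.

\begin{Def}
A \emph{birational equivalence} $(X,\xi)\to(X',\xi')$ is an orientation-preserving homeomorphism $h\colon X\setminus J\to X'\setminus J'$, where $J$ and $J'$ are links, that is covered by an isomorphism of the bundles. It is a \emph{surgery equivalence} if it carries the ends of $X$ onto the ends of $X'$. Its \emph{trace} is then the induced bijection of these ends, together with the induced isomorphisms of their peripheral groups.
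\end{Def}

Such equivalences can be inverted. They can also be composed. Indeed, a compactly supported isotopy of the middle manifold makes the two links in it disjoint, and this isotopy lifts to the bundle. The trace of the composite is the composite of the traces.

\begin{lemma}\label{lem:bordism}
Let $Y,Y'$ be compact connected 3-manifolds with the same boundary, and let $Z$ be an oriented bordism between them relative to the boundary. Let $\zeta$ be a principal $Q$-bundle over $Z$ whose restrictions to $Y$ and $Y'$ are connected. Then there are interior links $J,J'$ and an orientation-preserving homeomorphism $Y\setminus J\to Y'\setminus J'$ covered by an isomorphism of bundles, both being the identity over the boundary.
\end{lemma}

\begin{proof}
We may assume that $Z$ is connected and is built from $Y$ by attaching handles of index $1$, $2$ and $3$, in this order. The asserted relation is symmetric and transitive, as above. It holds between the levels below and above the 2-handles, since these agree away from the attaching and belt circles. The 3-handles are 1-handles attached to $Y'$. So it suffices to treat a single 1-handle attached to $Y$.

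Such a handle removes two balls from $Y$ and identifies their boundaries, using some isomorphism between the fibres of $\zeta$ over the two balls. As $\zeta|_Y$ is connected, this isomorphism is the parallel transport along some embedded arc joining the balls. Let $B$ be a ball neighbourhood of the two balls and the arc. The handle replaces $B$ by $B\#(S^1\times S^2)$ with the trivial bundle. This is the result of $0$-surgery on an unknot in $B$.
\end{proof}

\begin{lemma}\label{lem:twist}
Let $(X,\xi)$ be a $Q$-manifold, and let $J,J'$ be links that are congruent modulo $|E|$ in $X$. For every connected lift $\eta$ of $\xi$ over $X\setminus J$, there is a connected lift $\eta'$ over $X\setminus J'$ such that:
\begin{enumerate}
\item $\eta$ and $\eta'$ are isomorphic as lifts outside a compact subset of $X$;
\item there is a surgery equivalence $(X\setminus J,\eta)\to(X\setminus J',\eta')$ that is the identity outside a compact subset of $X$.
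\end{enumerate}
\end{lemma}

\begin{proof}
An isotopy of $J$ extends to a compactly supported isotopy of $X$, which lifts to $\xi$ and carries $\eta$ along. So let $J'$ be obtained by one twist in $W=A\times[-2,2]$, with exponent $n$ divisible by $|E|$. Take a base point outside $J\cup W$. Let $\rho\colon\pi_1X\to Q$ and $\theta\colon\pi_1(X\setminus J)\to E$ be the surjections defining $\xi$ and $\eta$.

Let the Dehn twist $\delta$ be supported in an annulus $A'\subset\operatorname{int}A$ with core $c$. Consider the solid tori $V_+=A'\times[1,\frac32]$ and $V_-=A'\times[-\frac32,-1]$, and let $X^\circ$ be the complement of their interiors in $X$. Define a homeomorphism $F$ of $X^\circ$ to be $\delta^n\times\mathrm{id}$ on $A'\times[-1,1]$ and the identity elsewhere. Then $F(J)=J'$.

The map $F^{-1}$ changes the meridian of $V_\pm$ by $n$ times a longitude. Since $\theta$ kills this meridian and all $n$-th powers, the surjection $\theta\circ F^{-1}_*$ on $\pi_1(X^\circ\setminus J')$ descends to a surjection $\theta'\colon\pi_1(X\setminus J')\to E$. For a loop $w$ in $X^\circ$, the loop $F^{-1}(w)$ is obtained from $w$, up to homotopy in $X$, by inserting $c^{\pm n}$ at each crossing of $c\times[-1,1]$. Hence $\rho(F^{-1}w)=\rho(w)$, and $\theta'$ defines a connected lift $\eta'$ of $\xi$.

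The maps $\theta$ and $\theta'$ agree on loops in $X\setminus(J\cup W)$, which gives (1). Extending $F$ radially over the complement of the cores of $V_\pm$ gives (2).
\end{proof}

\begin{corollary}\label{cor:transfer}
Let $\cL\subset M$ be saturated, let $L$ be a finite sublink, and let $(X,\xi)$ be a $Q$-manifold with $X=M\setminus L$. Let $J\subset X$ be any link and $\eta$ a connected lift of $\xi$ over $X\setminus J$. Then there are a sublink $J'\subset\cL\setminus L$, with as many components as $J$, and a connected lift $\eta'$ over $X\setminus J'$ satisfying \textup{(1)} and \textup{(2)} of Lemma \ref{lem:twist}. \qed
\end{corollary}

\section{Approximation of links by closed orbits}\label{sec:approx}

In this section we prove Theorem \ref{thm:approx}. Let $\cL$ be dynamical, $L$ a finite sublink and $J\subset M\setminus L$ a link. We may move $J$ off $L_0$ and replace both $L$ and $L_0$ by their union. So $J$ lies in the manifold $X=M\setminus L$, which carries a flow satisfying (H1) and (H2). We must show that $J$ is congruent modulo $N$ in $X$ to a union of closed orbits.

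\subsection{Three lemmas on the flow}

A vertical plaque is \emph{good for} a closed orbit $\beta$ if it lies in $W^s(\beta)\setminus\beta$ and meets each orbit at most once. Good horizontal plaques are defined in the same way using $W^u(\beta)$.

\begin{lemma}\label{lem:good}
For every box and every closed orbit $\beta$, the good vertical plaques are dense in the box, and so are the good horizontal plaques.
\end{lemma}

\begin{proof}
By (H2), the vertical plaques in $W^s(\beta)$ are dense. We show that all but finitely many are good. In the model \eqref{eq:leaf}, the function $r=\lambda^{-t}|y|$ is proper. So for each $r_0>0$, only finitely many plaques of the box meet $\{r\leq r_0\}$. Along any other plaque in $W^s(\beta)$, the coordinate $y$ of \eqref{eq:leaf} is nonzero and strictly monotone, and $|d\log|y||=\lambda^{-t}|dy|/r$. The numerator is the length of the $E^s$-component of the tangent vector. Hence $\log|y|$ varies by at most $C/r_0$, where $C$ depends only on the box. If $C/r_0<\log|\kappa|$, the plaque meets each orbit at most once. The horizontal case follows by reversing time.
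\end{proof}

\begin{lemma}\label{lem:contract}
Let $R$ be a compact surface transverse to the flow, and let $z,q\in R$ be joined by a vertical arc of length at most $\ell$. Then $\phi^t(z)$ is joined to the orbit of $q$ by an arc tangent to $E^s$ of length at most $C\lambda^{-t}$, where $C$ depends only on $R$ and $\ell$.
\end{lemma}

\begin{proof}
Let $c$ be the arc, with $c(0)=z$. Let $\alpha$ be the invariant 1-form with kernel $E^u\oplus E^s$ and $\alpha(\dot\phi)=1$, and put $k(v)=\int_0^v\alpha(c')$. The arc $v\mapsto\phi^{-k(v)}c(v)$ is tangent to $E^s$ and joins $z$ to the orbit of $q$. Its length is bounded because $k$ is bounded. Now apply $\phi^t$.
\end{proof}

The next lemma is the classical closing of a heteroclinic cycle, in the form we need. Let $\beta_i$, $i\in\Z/m$, be distinct closed orbits, and let $p_i\in W^u(\beta_{i-1})\cap W^s(\beta_i)$ be non-periodic points. Let $H$ be the compact set formed by the $\beta_i$ and the orbits of the $p_i$. Fix disjoint tubes $W_i$ around the $\beta_i$. We take them so thin that the orbit of $p_i$ consists of a backward ray in $W_{i-1}$, a segment $c_i$ through $p_i$ whose interior lies outside the tubes, and a forward ray in $W_i$.

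\begin{lemma}\label{lem:closing}
For every tuple of integers $\mathbf n=(n_i)$ with $\min n_i$ large, there is a closed orbit $\gamma(\mathbf n)$ consisting of one arc in each $W_i$ and of $m$ segments $c_i(\mathbf n)$ outside the tubes. As $\min n_i\to\infty$:
\begin{enumerate}
\item $c_i(\mathbf n)$ converges smoothly to $c_i$, and $\gamma(\mathbf n)$ converges to $H$ in the Hausdorff sense;
\item the increase of $t$ along the arc in $W_i$, minus $n_i$, converges.
\end{enumerate}
If $m=1$ and $\beta_1$ is negative, then the sign of $\gamma(n)$ alternates with $n$.
\end{lemma}

\begin{proof}
Let $D_i=\{t=0\}\subset W_i$, with return map $(x,y)\mapsto(\kappa_ix,\kappa_i^{-1}y)$. Take small boxes $B_i$ centred at the $p_i$. Flowing forward from $B_i$, and backward from $B_{i+1}$, to the interior of $D_i$ gives holonomy maps $(f_i,g_i)$ and $(\bar f_i,\bar g_i)$ with $f_i(0)=\bar g_i(0)=0$. The orbit of $(x_i,y_i)\in B_i$ reaches $D_i$, makes $n_i$ turns in $W_i$, and goes on to $(x_{i+1},y_{i+1})\in B_{i+1}$, provided that
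\[
f_i(x_i)=\kappa_i^{-n_i}\bar f_i(x_{i+1}),\qquad \bar g_i(y_{i+1})=\kappa_i^{-n_i}g_i(y_i).
\]
For large $n_i$, these equations express $x_i$ as a continuous function of $x_{i+1}\in[-1,1]$, and $y_{i+1}$ as a continuous function of $y_i\in[-1,1]$. Both functions tend uniformly to $0$. Composing around the cycle gives two self-maps of $[-1,1]$, and their fixed points give $\gamma(\mathbf n)$.

As $(x_i,y_i)\to(0,0)$, the segments converge, and (2) holds. For fixed $k$, the first $k$ and last $k$ turns in $W_i$ converge to pieces of the two rays, and the other turns lie in $\{|x|,|y|\leq|\kappa_i|^{-k}\}$. This proves (1). When $m=1$, the sign of the multiplier of $\gamma(n)$ is a constant times the sign of $\kappa_1^n$.
\end{proof}

\subsection{Staircases}

After an isotopy, $J$ is smooth and nowhere tangent to the flow. Since $X$ is oriented, $J$ is the core of a compact surface $R$ that is transverse to the flow and is a disjoint union of annuli. Return times to $R$ are bounded below by a positive constant.

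\begin{Def}
A \emph{staircase} is a union $S$ of essential simple closed curves, one in the interior of each annulus of $R$, each made of at least four \emph{edges} that are alternately vertical and horizontal. Let $S^v$ and $S^h$ be the unions of the closed vertical and of the closed horizontal edges. A \emph{chord} of $S$ is an orbit segment from $z\in S^v$ to $\phi^\tau(z)\in S^h$, of \emph{duration} $\tau>0$.

The staircase is \emph{generic} if the following hold after each edge is slightly lengthened at both ends. Each vertical edge lies in some $W^s(\beta)\setminus\beta$, and each horizontal edge in some $W^u(\beta)\setminus\beta$, where the closed orbit $\beta$ depends on the edge. No orbit meets the union of the vertical edges twice, and no orbit meets the union of the horizontal edges twice.
\end{Def}

Every staircase is isotopic to $J$. To construct one, cut each core into short arcs and replace each arc by a vertical and a horizontal segment. The resulting finite graph contains an essential simple cycle, to which we add a rectangular detour if it has too few corners.

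Each edge of a staircase has a thin box neighbourhood in $R$. We can \emph{slide} the edge to a nearby plaque of this box, lengthening or shortening the two adjacent edges. Slide every edge to a good plaque, using a different closed orbit for each edge. By Lemma \ref{lem:good} this is possible, and the result is generic. Note that a generic staircase meets no closed orbit.

\begin{lemma}\label{lem:chordless}
There is a generic staircase without chords.
\end{lemma}

\begin{proof}
Let $S$ be generic. Under the flow, $S^v$ converges to finitely many closed orbits disjoint from $S$, so the durations of chords are bounded. Chords are isolated, because holonomy carries vertical arcs to vertical arcs, and these are transverse to $S^h$. So $S$ has finitely many chords. By genericity they lie on distinct orbits, and their endpoints are not corners. We show how to remove one chord without creating any.

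Let the chord run from $z$ to $z'$. Choose six new closed orbits, three for vertical and three for horizontal edges. Take small disjoint boxes $B,B'\subset\operatorname{int}R$ centred at $z,z'$, with coordinates in which the holonomy $\Phi\colon B\to B'$ along the chord is the identity. We may assume that
\[
S\cap B=\{x=0\},\qquad S\cap B'=\{y=0\},
\]
that the boxes contain no endpoint of another chord, and that they miss the six new closed orbits and those attached to the edges of $S$.

Fix $x_1<0<x_2<x_3$ in $(-1,1)$ such that the plaques $x=x_k$ are good for the first three new orbits. Then take $0<y_1<y_2<y_3$ such that the plaques $y=y_k$ are good for the other three. The number $y_3$ can be arbitrarily small. Define $S'$ by making two rectangular detours, with corners
\[
\begin{array}{ll}
(0,y_1),\ (x_3,y_1),\ (x_3,y_3),\ (0,y_3)&\text{in }B,\\[2pt]
(x_1,0),\ (x_1,y_2),\ (x_2,y_2),\ (x_2,0)&\text{in }B'.
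\end{array}
\]
Then $S'$ is a generic staircase. Its vertical part in $B$ and its horizontal part in $B'$ are, respectively,
\begin{gather*}
\big(\{0\}\times([-1,y_1]\cup[y_3,1])\big)\cup\big(\{x_3\}\times[y_1,y_3]\big),\\
\big(([-1,x_1]\cup[x_2,1])\times\{0\}\big)\cup\big([x_1,x_2]\times\{y_2\}\big).
\end{gather*}
These two sets are disjoint. So no chord of $S'$ is one of the orbit segments that define $\Phi$.

We claim that, for small $y_3$, every chord of $S'$ is one of the other chords of $S$. Suppose not, and take offending chords along a sequence with $y_3\to0$. The vertical edges of $S'$ stay in fixed compact arcs, which converge under the flow to closed orbits disjoint from $S\cup B\cup B'$. So the durations are bounded. A subsequence converges to an orbit segment of positive duration from a point $w$ to a point $w'$, where
\[
w\in S^v\cup\{(x_3,0)_B,\ (x_1,0)_{B'},\ (x_2,0)_{B'}\},\qquad w'\in S^h\cup u_0,
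\]
and $u_0$ is the plaque $\{y=0\}$ of $B$. Note that $\Phi(u_0)\subset S^h$.

Suppose first that $w\in S^v$. If $w'\in u_0$, then prolonging the segment by $\Phi$ gives a chord of $S$ ending in $B'$. This forces $w=w'=z$, which is impossible as $z$ is not periodic. So the limit is a chord of $S$. It is not one of the other chords, since these are isolated and $S'=S$ near their endpoints. Hence it is the chord from $z$ to $z'$.

Suppose next that $w$ is one of the three extra points, with abscissa $x_k$. By genericity its orbit is not periodic and meets $S^h$ only at $(x_k,0)_{B'}$. So it meets $S^h\cup u_0$ only at $(x_k,0)_B$ and $(x_k,0)_{B'}$, in this order. Hence $w=(x_3,0)_B$ and $w'=\Phi(w)$.

In both cases the limit is one of the segments that define $\Phi$, and it starts in the interior of $B$. By transversality, the offending chords are eventually such segments too. This contradiction proves the claim, and induction on the number of chords proves the lemma.
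\end{proof}

Orient a staircase and label its corners so that the vertical edge $s_i$ runs from $p_i$ to $q_i$, and the horizontal edge $u_i$ runs from $q_i$ to $p_{i+1}$. Here $i+1$ denotes the next index on the same component.

\begin{lemma}\label{lem:periodic}
There is a staircase whose corners $q_i$ lie on distinct positive closed orbits $\gamma_i$, and all of whose chords are contained in the $\gamma_i$.
\end{lemma}

\begin{proof}
Let $S$ be generic and without chords. Choose distinct closed orbits $\beta_i$, one for each $q_i$. If the flow has infinitely many negative closed orbits, choose the $\beta_i$ negative.

Sufficiently small slides of the vertical edges alone create no chord. Indeed, the horizontal edges stay in fixed compact arcs, which converge in backward time to closed orbits disjoint from $S$. So the new chords would have bounded duration, and would accumulate on a chord of $S$. Slide each $s_i$ to a plaque that is good for $\beta_i$. The result is generic and has no chords. By the symmetric argument we can then slide each $u_i$ to a plaque that is good for $\beta_i$. We obtain a generic staircase $S$ without chords in which $s_i\subset W^s(\beta_i)$ and $u_i\subset W^u(\beta_i)$.

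Apply Lemma \ref{lem:closing}, with $m=1$, to the homoclinic point $q_i$. It gives closed orbits $\gamma_i(n)$ converging to the union $H_i$ of $\beta_i$ and the orbit of $q_i$. For large $n$, the orbit $\gamma_i(n)$ crosses a fixed small flow box around $q_i$ exactly once, through a point $q_i(n)\in R$ that tends to $q_i$. The $H_i$ are disjoint, so the $\gamma_i(n)$ are distinct for distinct $i$. After passing to a subsequence for each $i$, they are positive. This follows from Lemma \ref{lem:closing} if $\beta_i$ is negative. Otherwise it holds because the periods tend to infinity and only finitely many closed orbits are negative.

Slide $s_i$ and $u_i$ to edges $s_i(n)$ and $u_i(n)$ that meet at $q_i(n)$. We claim that the resulting staircase works for large $n$. Suppose not. Along a subsequence there are chords from $z_n\in s_i(n)$ to $z_n'\in u_j(n)$ that are not contained in $\gamma_i(n)$, with $i,j$ fixed and $z'_n\to z'\in u_j$. Their durations tend to infinity, since $S$ has no chords. By Lemma \ref{lem:contract}, $z_n'$ is joined to $\gamma_i(n)$ by an arc tangent to $E^s$ whose length tends to $0$. Thus $z'\in u_j\cap H_i$.

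Since $H_i\subset W^u(\beta_i)$, we have $j=i$, and genericity gives $z'=q_i$. So the short arc eventually lies in the flow box around $q_i$, and it ends on the strand through $q_i(n)$. Hence $z_n'$ lies on the vertical plaque through $q_i(n)$. It also lies on $u_i(n)$, so $z_n'=q_i(n)$. The chord is then contained in $\gamma_i(n)$, a contradiction.
\end{proof}

\subsection{Closing the staircase}

\begin{proof}[Proof of Theorem \ref{thm:approx}]
Take $S$ as in Lemma \ref{lem:periodic}, and put
\[
C_i^s=\bigcup_{t\geq0}\phi^t(s_i),\qquad C_i^u=\bigcup_{t\leq0}\phi^t(u_i),\qquad C_i=C_i^s\cup C_i^u.
\]
In the model \eqref{eq:leaf} for $W^s(\gamma_i)$, the edge $s_i$ lifts to the graph of a function of $y\in[0,b]$, and its translates under the deck group are disjoint. Since $\gamma_i$ is positive, $C_i^s$ is therefore a compact embedded annulus. One boundary circle is $\gamma_i$. The other consists of the orbit of $p_i$ up to its first return to $s_i$, closed by a subarc of $s_i$. The same description applies to $C_i^u$.

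The annuli $C_i^s$ lie in distinct leaves, and so do the annuli $C_i^u$. A point of $C_i^s\cap C_j^u$ is either a common corner of $s_i$ and $u_j$, or lies on a chord. In the second case $i=j$ and the point lies on $\gamma_i$. Hence each $C_i$ is an embedded annulus with core $\gamma_i$, and distinct annuli meet only at the corners $p_i$. The staircase is the union of the spanning arcs $s_i\cup u_i\subset C_i$.

Choose thin tubes $W_i$ around the $\gamma_i$, with $W_i$ disjoint from $C_j$ for $j\neq i$. After choosing the signs of the coordinates, $C_i\cap W_i$ is the annulus $A_i(0)$, where
\[
A_i(\epsilon)=\{(x,y,t)\in W_i: x,y\geq0,\ xy=\epsilon\},\qquad 0\leq\epsilon<1.
\]
Replace $s_i\cup u_i$ by the arc in $C_i$ that follows the orbit of $p_i$ until it enters $W_i$, crosses $A_i(0)$ along a spanning arc $e_i$, and then follows the orbit of $p_{i+1}$ from $W_i$ to $p_{i+1}$. Choose $e_i$ so that the new arc is homotopic to the old one in $C_i$, relative to the endpoints. The two arcs are then isotopic in $C_i$. So the resulting link $S^*$ is isotopic to $J$.

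On each component of $S$, the points $p_i\in W^u(\gamma_{i-1})\cap W^s(\gamma_i)$ form a heteroclinic cycle. Applying Lemma \ref{lem:closing} to every component gives links $\Lambda(\mathbf n)$ made of closed orbits. Outside the tubes, $\Lambda(\mathbf n)$ converges smoothly to $S^*$. In $W_i$ it is a single orbit segment, which enters and leaves near the endpoints of $e_i$. As $xy$ is constant along orbits, this segment is a spanning arc of $A_i(\epsilon_i)$, where $\epsilon_i\to0$.

Let $\min n_i$ be large. Decrease $\epsilon_i$ to $0$ inside each tube, and at the same time move the outer segments onto those of $S^*$. This isotopy carries $\Lambda(\mathbf n)$ to a link that agrees with $S^*$ outside the tubes and meets $W_i$ in a spanning arc of $A_i(0)$. By Lemma \ref{lem:closing}(2), this arc differs from $e_i$, up to isotopy, by $n_i+d_i$ Dehn twists, where the integer $d_i$ does not depend on $\mathbf n$. Choose $n_i\equiv-d_i\pmod N$ for all $i$. Each pair $(W_i,A_i(0))$ is homeomorphic to $(A\times[-2,2],A\times\{0\})$. So $\Lambda(\mathbf n)$ is congruent to $J$ modulo $N$.
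\end{proof}

\section{A local-global principle for embedding problems}\label{sec:embed}

From now on, the flow enters only through saturation. Let $\cL$ be saturated, and let $\rho,\pi,L$ and $(\psi_K)_{K\subset L}$ be as in Theorem \ref{thm:embed}. Using a mapping cylinder, regard the map of classifying spaces $BE\to BQ$ as an inclusion. A homotopy class of maps of pairs $(Y,Y_0)\to(BQ,BE)$ is the same as an isomorphism class of principal $Q$-bundles over $Y$ equipped with a lift over $Y_0$.

Let $Y$ be the compact exterior of $L$. Then $\rho$ defines a $Q$-bundle $\xi$ over $Y$, and the $\psi_K$ define a lift of $\xi$ over $\partial Y$. We thus obtain a map $(Y,\partial Y)\to(BQ,BE)$.

\begin{Def}
Let $T(\pi)\subset H_3(BQ,BE;\Z)$ be the subgroup generated by the fundamental classes of all maps $(S^1\times D^2,S^1\times S^1)\to(BQ,BE)$. The \emph{obstruction} $\ob$ is the image of $[Y,\partial Y]$ in $H_3(BQ,BE;\Z)/T(\pi)$.
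\end{Def}

\begin{proof}[Proof of Theorem \ref{thm:embed}]
Clearly (2) implies (1). Let $\psi$ be a solution, unramified outside $L\cup\Lambda$. It extends the given lift from $\partial Y$ to the exterior of $\Lambda$ in $Y$. We may therefore assume that this exterior maps into $BE$. Then the class of $Y$ is the sum of the classes of the solid tori $V_K$, $K\subset\Lambda$. So (1) implies (3).

Assume (3). Then $Y$ has the same class in $H_3(BQ,BE)$ as some finite disjoint union $V$ of solid tori. In dimension three, oriented bordism agrees with integral homology. So there is a compact oriented 3-manifold $Y_0$, mapping to $BE$, with $\partial Y_0=\partial Y\sqcup-\partial V$, such that $Y$ and $Y'=Y_0\cup V$ are bordant over $BQ$ relative to the boundary. Add a 0-handle to the bordism, counting its boundary as part of $Y_0$. Then attach 1-handles along the interior of $Y_0$. Mapping these handles suitably to $BE$, we arrange that $Y_0$ is connected and that $\pi_1Y_0\to E$ is onto.

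The $Q$-bundle over $Y'$ is now connected, and it has a connected lift over the complement of the cores of $V$. Apply Lemma \ref{lem:bordism}, and isotope the link that it removes from $Y'$ off these cores. Pulling back, we obtain a link $J\subset\operatorname{int}Y$ and a connected lift of $\xi$ over $Y\setminus J$ that restricts to the given lift over $\partial Y$. Identify $\operatorname{int}Y$ with $M\setminus L$. By Corollary \ref{cor:transfer}, we may take $J\subset\cL\setminus L$ without changing the lift near $L$. This lift is a surjective solution.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:embed}]
For (1), take $Q=1$. The boundary map identifies $H_3(BQ,BE)$ with $H_2(E)$, and $T(\pi)$ with the subgroup generated by the classes of tori. The class of $Y$ becomes the sum of the classes of its boundary tori. So $\ob=0$.

For (2), composing $\rho$ with a section of $\pi$ gives a solution for suitable local data. Theorem \ref{thm:embed} then gives a surjective one.

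In (3) the condition is necessary, since a link group is normally generated by meridians. For the converse we use the band sum argument of Johnson \cite{Johnson}; see also \cite{GA}. Let $g_1,\dots,g_r$ normally generate $E$. Take an unlink with one component for each pair $(j,g)\in\{1,\dots,r\}\times E$, and send the corresponding meridian to $gg_jg^{-1}$. This representation is onto. So two components with the same $j$ can be joined by a band along which their meridians have equal images. The representation passes to the oriented band sum and remains onto. Repeating this gives an $r$-component link whose group surjects onto $E$. Now apply Corollary \ref{cor:transfer} with $Q=1$ and $L=\emptyset$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

We prove Theorem \ref{thm:main} for any two saturated links $\cL_i\subset M_i$, which suffices by Theorem \ref{thm:approx}. Put $G_i=\Gal(M_i,\cL_i)$. A \emph{matching} $(Q,L_i,\rho_i,h)$ consists of a finite group $Q$, finite sublinks $L_i\subset\cL_i$, surjections $\rho_i\colon G_i\to Q$ unramified outside $L_i$, and a surgery equivalence
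\[
h\colon(M_1\setminus L_1,\rho_1)\to(M_2\setminus L_2,\rho_2).
\]

\begin{lemma}\label{lem:extend}
Let $(Q,L_i,\rho_i,h)$ be a matching and $L_1^+\supset L_1$ a finite sublink of $\cL_1$. Let $\psi_1\colon G_1\to E$ be a surjection onto a finite group, unramified outside $L_1^+$, such that $\rho_1=\pi\psi_1$ for some $\pi\colon E\to Q$. Then there is a matching $(E,L_i',\psi_i,h')$ such that $L_1'\supset L_1^+$, $L_2'\supset L_2$, $\rho_2=\pi\psi_2$, and the trace of $h'$ extends the trace of $h$.
\end{lemma}

\begin{proof}
Write $X_i=M_i\setminus L_i$, $X_1^+=M_1\setminus L_1^+$, and $h\colon X_1\setminus J_1\to X_2\setminus J_2$. After a compactly supported isotopy of $X_1$, the link $J_1$ is disjoint from $L_1^+$. Put $J=J_2\cup h(L_1^+\setminus L_1)$. Then $h$ restricts to a homeomorphism $X_1^+\setminus J_1\to X_2\setminus J$. It carries the bundle of $\psi_1$ to a connected lift $\eta$ of the bundle of $\rho_2$.

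Apply Corollary \ref{cor:transfer} to $J\subset X_2$. This gives a finite sublink $\Lambda_2\subset\cL_2\setminus L_2$ and a surjection $\psi_2\colon G_2\to E$, unramified outside $L_2\cup\Lambda_2$, with $\pi\psi_2=\rho_2$. Apply it also to $J_1\subset X_1^+$, with the identity of $E$ in place of $\pi$. This gives a finite sublink $\Lambda_1\subset\cL_1\setminus L_1^+$, and here the only lift is $\psi_1$ itself. We obtain surgery equivalences
\[
(X_1^+\setminus\Lambda_1,\psi_1)\longrightarrow(X_1^+\setminus J_1,\psi_1)\xrightarrow{\ h\ }(X_2\setminus J,\eta)\longrightarrow(X_2\setminus\Lambda_2,\psi_2).
\]
The first is the identity near $L_1^+$, and the last is the identity near $L_2$. Let $h'$ be their composite, and put $L_1'=L_1^+\cup\Lambda_1$ and $L_2'=L_2\cup\Lambda_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $L_1,L_2$ be the given finite sublinks. Identify the boundaries of their exteriors by homeomorphisms inducing the $a_K$. Every closed oriented 3-manifold bounds, so the two exteriors are bordant relative to the boundary. Lemma \ref{lem:bordism} gives a matching with $Q=1$ whose trace is the prescribed one.

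For $i=1,2$, enumerate the knots of $\cL_i$ and the open normal subgroups of $G_i$. Apply Lemma \ref{lem:extend} repeatedly, exchanging the two sides at each step. At the $k$-th step on side $i$, take $L_i^+$ to contain the $k$-th knot, and take $\ker\psi_i$ inside the $k$-th open normal subgroup. We obtain matchings $(Q_n,L_{i,n},\rho_{i,n},h_n)$ and surjections $Q_{n+1}\to Q_n$ compatible with the $\rho_{i,n}$. For each $i$, the links $L_{i,n}$ exhaust $\cL_i$, and the kernels of the $\rho_{i,n}$ have trivial intersection. Therefore
\[
G_1\cong\varprojlim_nQ_n\cong G_2.
\]
Let $\sigma$ be this isomorphism, so that $\rho_{2,n}\sigma=\rho_{1,n}$ for all $n$.

The traces of the $h_n$ extend one another. They define the bijection $K\mapsto K'$ and all the $a_K$. Fix $K$. For large $n$, the map $h_n$ identifies the two $Q_n$-bundles near $K$ and $K'$. So the set
\[
\{g\in G_2:\ \rho_{2,n}\big(g\,\sigma\iota_K(v)\,g^{-1}\big)=\rho_{2,n}\big(\iota_{K'}a_K(v)\big)\text{ for all }v\in P_K\}
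\]
is nonempty. These sets are closed and nested, so they have a common element. It conjugates $\sigma\iota_K$ to $\iota_{K'}a_K$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Realize $\GG$ by a planetary link. By Example \ref{ex:pA}, every open subgroup is the Galois group of a dynamical link, and so is isomorphic to $\GG$. The assertion on $k$ knots is the case $\cL_1=\cL_2$ of Theorem \ref{thm:main}.

For the assertion on quotients, start with an infinite smooth unlink $\cL^0\subset S^3$. Its Galois group is the free profinite group of countable rank, which surjects onto every countably based profinite group. Given $\cL^n$, there are countably many pairs consisting of a finite sublink $L$ and an isotopy class of links in $S^3\setminus L$. By transversality we can add a representative of each class, disjoint from all knots chosen earlier. Call the result $\cL^{n+1}$. The union of the $\cL^n$ is saturated, so its Galois group is $\GG$. It surjects onto $\Gal(S^3,\cL^0)$.
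\end{proof}

We finish by characterizing $\GG$ without reference to an infinite link. Let $\mathcal W(Q)$ be the set of birational equivalence classes of $Q$-manifolds. By Lemma \ref{lem:bordism}, the class of a $Q$-manifold depends only on its bordism class over $BQ$ relative to the boundary. A surjection $\pi\colon E\to Q$ induces a map $\pi_*\colon\mathcal W(E)\to\mathcal W(Q)$.

A \emph{fundamental class} on a profinite group $G$ assigns to each surjection $\rho$ onto a finite group $Q$ an element $\omega(\rho)\in\mathcal W(Q)$, in such a way that $\omega(\pi\psi)=\pi_*\omega(\psi)$. Call $(G,\omega)$ \emph{free} if, for all surjections $\rho\colon G\to Q$ and $\pi\colon E\to Q$ with $E$ finite, and all $w\in\mathcal W(E)$ with $\pi_*w=\omega(\rho)$, there is a surjection $\psi\colon G\to E$ with $\pi\psi=\rho$ and $\omega(\psi)=w$. If every $\mathcal W(Q)$ were a point, this would be Iwasawa's condition.

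\begin{prop}\label{prop:char}
Up to isomorphism there is exactly one free pair $(G,\omega)$ with $G$ countably based. Its underlying group is $\GG$.
\end{prop}

\begin{proof}
Let $G=\Gal(M,\cL)$ with $\cL$ saturated. For $\rho$ unramified outside $L$, let $\omega(\rho)$ be the class of $(M\setminus L,\rho)$. It does not depend on $L$. Suppose that $\pi_*w=\omega(\rho)$. Then a representative of $w$ pulls back, under a birational equivalence, to a connected lift of $\rho$ over the complement of some link $J\subset M\setminus L$. Corollary \ref{cor:transfer} moves $J$ into $\cL$ without changing the class $w$. So $(G,\omega)$ is free.

For uniqueness, note that $\mathcal W(1)$ is a point, since all closed oriented 3-manifolds are bordant. Given two free pairs, start from their trivial quotients. Alternately refine the current finite quotient of one group, and use freeness to lift the current quotient of the other group to one with the same fundamental class. As in the proof of Theorem \ref{thm:main}, the inverse limit is an isomorphism of pairs.
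\end{proof}

\section{Further questions}\label{sec:future}

\subsection{The role of inertia}

The group $\widehat\pi_1(M\setminus L)$ is the quotient of $\Gal(M,\cL)$ by the closed normal subgroup generated by the inertia groups of the knots outside $L$. By \cite{Xu}, it determines $M\setminus L$ among finite-volume hyperbolic manifolds. So the topology of a planetary link is recorded in the position of the inertia groups inside the decomposition groups. Theorem \ref{thm:main} shows that the abstract group does not see this position.

For a dynamical Chebotarev link $\cL\subset S^3$, the theorem of \cite{GUW} embeds $\mathrm{Out}(\GG)$ in the group of permutations of the knots of $\cL$. By Corollary \ref{cor:main}, the image is dense for the topology of pointwise convergence.

\begin{question}
Which permutations of the knots lie in the image? Which families of procyclic subgroups of $\GG$ are the inertia groups of a dynamical link?
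\end{question}

\subsection{Counting covers}

The orbits constructed in Section \ref{sec:approx} are long and very special, and our argument gives no asymptotic count of covers.

\begin{question}
Fix a finite group $E$. How many connected $E$-covers of $M$ are branched over closed orbits of total period at most $T$? Does an analogue of Malle's conjecture hold as $T\to\infty$?
\end{question}

\end{document}
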